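\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,lmodern,microtype,enumitem,hyperref}
\setlist[enumerate,1]{leftmargin=*,label=\textup{(\arabic*)}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{situation}[equation]{Situation}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{question}{Question}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
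\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Tor}{Tor}

\title[Zeta functions see torsion]{Zeta functions see torsion: Visibility of Frobenius eigenvalues in integral \'etale cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wan and Zhang showed that the Frobenius eigenvalues of the compactly
supported rigid cohomology of an affine variety over a finite field can be
read off, up to Tate twist, from finitely many zeta functions attached to its
equations. We prove that point counts also detect torsion. For every prime
$\ell\neq p$, each Frobenius eigenvalue of the compactly supported cohomology
with coefficients in $\F_\ell$ is the reduction of a Tate twist of a
reciprocal zero or pole of one explicit zeta function. The twist is bounded
independently of $\ell$. Behind this is a lifting theorem valid over any
field: for a closed local complete intersection in a torus, every irreducible
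Galois representation in the mod~$\ell$ cohomology occurs, up to Tate twist,
in the reduction of the torsion-free middle cohomology.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The torsion in the \'etale cohomology of a variety over a finite field makes
no contribution to the number of its rational points. We show in this paper
that the action of Frobenius on the torsion is nevertheless controlled by
point counts, once the equations of the variety are taken into account.

\subsection{Visibility of Frobenius eigenvalues}
Let $q$ be a power of a prime $p$, and let $\ell\neq p$ be a prime. The zeta
function of a variety $Z$ over $\F_q$ is given by the trace formula
\begin{equation}\label{eq:trace}
\zeta_Z(t)=\prod_i\det\bigl(1-tF\mid \HH^i_c(Z,\Q_\ell)\bigr)^{(-1)^{i+1}},
\end{equation}
where $F$ is the geometric Frobenius. The same formula holds for rigid
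cohomology, and it holds modulo $\ell$ with $\F_\ell$ in place of $\Q_\ell$
\cite{sga45}. Factors in different degrees may cancel, so $\zeta_Z$ can miss
some Frobenius eigenvalues.

Wan and Zhang found a remedy for rigid cohomology. Let
$Z\subset\A^n$ be defined by nonzero polynomials
$f_1,\dots,f_r\in\F_q[x_1,\dots,x_n]$. For $I\subset\{1,\dots,r\}$ let
$Z_I^*$ be the zero locus of $(f_i)_{i\in I}$ in $\Gm^n$. They call a number
\emph{weakly visible} in a set of functions if, after multiplication by a
power of $q$, it is a reciprocal zero or pole of one of them. Their
visibility theorem \cite{wz1} says that the Frobenius eigenvalues of
$\HH^\bullet_{\mathrm{rig},c}(Z)$ are weakly visible in
$\{\zeta_{Z_I^*}\}_I$. The proof uses Dwork's $p$-adic complex, and they
raise the problem of an $\ell$-adic version. (The divisibility theorems of
that paper were carried over to $\Q_\ell$-coefficients in \cite{wz2}.)

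The $\ell$-adic theory has an integral structure, which brings a second kind
of cancellation. A torsion class of $\HH^i_c(Z,\Z_\ell)$ contributes to
$\HH^\bullet_c(Z,\F_\ell)$ in two adjacent degrees, and the two contributions
to the trace formula always cancel. The eigenvalues lost in this way need not
come from the rational cohomology of $Z$. For instance, if a ternary cubic
form $g$ defines an elliptic curve $E$, and $\ell\neq3$ divides $q-1$, then
the threefold $y^\ell=g(x_1,x_2,x_3)$ has the rational cohomology of $\A^3$,
while the eigenvalues of $\HH^1(E,\F_\ell)$ occur in its mod~$\ell$
cohomology (Example~\ref{ex:cone}).

\begin{question}
Are the Frobenius eigenvalues of $\HH^\bullet_c(Z,\F_\ell)$ reductions of
numbers that are weakly visible in $\{\zeta_{Z_I^*}\}_I$?
\end{question}

The answer is yes for every $\ell\neq p$, and one zeta function is enough.
The statement needs some notation.

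\begin{definition}\label{def:adapted}
Put $U=\{x_1\cdots x_nf_1\cdots f_r\neq0\}\subset\A^n$. A \emph{stratum} is a
subset of $\A^n$ obtained by prescribing, for each of
$x_1,\dots,x_n,f_1,\dots,f_r$, whether or not it vanishes. A locally closed
subvariety of $\A^n$ is \emph{adapted} if it is a union of strata. For a
variety $X$ of pure dimension $m$ over $\F_q$, put
$L_X(t)=\zeta_X(t)^{(-1)^{m+1}}$.
\end{definition}

The varieties $Z$, $\A^n\smallsetminus Z$, $Z_I^*$ and $U$ are all adapted.

\begin{theorem}[Visibility of torsion]\label{thm:main}
There is an integer $C$, depending only on $f_1,\dots,f_r$, such that the
following hold for every prime $\ell\neq p$ and every adapted $W$.
\begin{enumerate}
\item Each Frobenius eigenvalue of $\HH^\bullet_c(W,\F_\ell)$ is the
reduction of $q^j\gamma$, where $\gamma$ is a reciprocal zero of $L_U$ and
$0\le j\le C$.
\item Each Frobenius eigenvalue of $\HH^\bullet_c(W,\Q_\ell)$ equals
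$q^j\gamma$, where $\gamma$ is a reciprocal zero of $L_U$ and $0\le j\le n$.
\end{enumerate}
\end{theorem}

Inclusion-exclusion gives $\zeta_U=\prod_I\zeta_{Z_I^*}^{(-1)^{|I|}}$, so
part (1) answers the Question. It covers every Frobenius-stable subquotient
of $\HH^\bullet_c(Z,\Z_\ell)$ killed by $\ell$. Thus one finite set of
algebraic integers, obtained from the point counts of $U$, accounts for the
torsion at all primes $\ell\neq p$. If $|U(\F_{q^s})|$ is a polynomial in
$q^s$, for example, then all Frobenius eigenvalues on the torsion are powers
of $q$. Projective varieties are treated in Remark~\ref{rem:projective}.

Part (2) is the easier half. Applied to the $Z_I^*$ and combined with
\cite{wz1}, it shows that $L_U$ alone suffices for rigid cohomology too. Our
second theorem says that, under a mild condition, the eigenvalues survive
even when all their Tate twists are identified.

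\begin{theorem}[Visibility without twists]\label{thm:net}
Assume that the convex hull of the exponents of $f_1\cdots f_r$ has dimension
$n$. Let $W$ be adapted.
\begin{enumerate}
\item If $\lambda$ is a Frobenius eigenvalue of $\HH^\bullet_c(W,\Q_\ell)$ or
of $\HH^\bullet_{\mathrm{rig},c}(Z)$, then $L_U$ has strictly more reciprocal
zeros than reciprocal poles in $\lambda q^{\Z}$, counted with multiplicity.
\item If $\ell$ divides $q-1$, then the reduction of $L_U$ modulo $\ell$ is a
polynomial, and each Frobenius eigenvalue of $\HH^\bullet_c(W,\F_\ell)$ is
one of its reciprocal roots. For $W=U$, all the reciprocal roots occur.
\end{enumerate}
\end{theorem}

\subsection{Lifting torsion classes}
The main step toward Theorem~\ref{thm:main} works over any field $k$ in which
$\ell$ is invertible. By a \emph{constituent} of a Galois representation we
mean a Jordan--H\"older factor, taken over an algebraic closure of the
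coefficient field. If $X$ is an affine local complete intersection of pure
dimension $m$, then $\F_\ell[m]$ is perverse \cite[Corollaire~1.4]{illusie},
so Artin vanishing gives
\begin{equation}\label{eq:artin}
\HH^i_c(X,\F_\ell)=0\qquad(i<m).
\end{equation}
In particular $\HH^m_c(X,\Z_\ell)$ is torsion-free.

\begin{theorem}[Lifting]\label{thm:lift}
Let $k$ be a field in which $\ell$ is invertible.
\begin{enumerate}
\item Let $X\subset\Gm^n$ be a closed local complete intersection of pure
dimension $m$ over $k$. Each constituent of $\HH^\bullet_c(X,\F_\ell)$ is a
Tate twist of a constituent of $\HH^m_c(X,\Z_\ell)/\ell$.
\item Let $f_1,\dots,f_r\in k[x_1,\dots,x_n]$ be nonzero, and let $W$ be
adapted. Each constituent of $\HH^\bullet_c(W,\F_\ell)$ is a Tate twist of a
constituent of $\HH^n_c(U,\Z_\ell)/\ell$.
\end{enumerate}
\end{theorem}

It matters that $X$ is \emph{embedded} in the torus. Our argument for
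visibility with $\Q_\ell$-coefficients applies equally to a smooth variety
that is finite over a torus. For such varieties both the lifting theorem and
visibility modulo $\ell$ are false (Example~\ref{ex:finite}).

\begin{remark}[Earlier work]
Our substitute for Dwork's complex is an integral form of the Mellin
transform of Gabber and Loeser \cite{gl}. Three ideas come from their paper:
the concentration of the transform in one degree, the comparison of its two
versions away from finitely many cosets in the space of characters, and the
link between its torsion and invariance under subtori. They also proved
$(-1)^m\chi(X)\ge0$ for $X$ as in Theorem~\ref{thm:lift}(1), an inequality
that Theorem~\ref{thm:torus}(3) refines.

With $\F_\ell$-coefficients, vanishing above the dimension in the Kummer
tower is a theorem of Scholze \cite{scholze-icm} and Esnault \cite{esnault}.
Lemma~\ref{lem:vanishing} is a quantitative form of it. See \cite{lmw} for
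the complex analytic setting and \cite{rcs} for abelian varieties. Reaching
torsion classes through a tower is a familiar idea in completed cohomology
\cite{ce,scholze-torsion}. Our contribution is to locate the associated
primes of the integral transform (Theorem~\ref{thm:ass}), and to deduce that
the rational cohomology at the bottom of the tower already accounts for the
torsion.
\end{remark}

\begin{remark}
As in \cite{wz1}, the theorems identify the eigenvalues only up to twist, and
determine neither their cohomological degrees nor their multiplicities in
cohomology. They do not imply that Betti numbers are independent of $\ell$.
We do not know whether one can take $C=n$.
\end{remark}

Section~\ref{sec:tower} constructs an Iwasawa module from the Kummer tower
and relates it to cohomology. Section~\ref{sec:ass} studies its associated
primes. Subvarieties of a torus are treated in Section~\ref{sec:torus}, and
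the proofs of the three theorems are completed in Section~\ref{sec:affine}.
Section~\ref{sec:examples} contains the two examples.

\subsection*{Notation and conventions}
A variety is a separated scheme of finite type over a field $k$. Cohomology
is always taken over an algebraic closure $\bar k$, and
$G=\operatorname{Aut}(\bar k/k)$. We write $V^*$ for a linear dual and
$D^\vee$ for a Pontryagin dual. The kernel of multiplication by $\omega$ on
$D$ is $D[\omega]$. For each $\ell$ we fix an embedding
$\overline{\Q}\subset\overline{\Q}_\ell$, which defines the reduction of an
algebraic integer in $\overline{\F}_\ell$. When $k=\F_q$, constituents are
the same thing as eigenvalues of $F$, and the twist $(-1)$ multiplies them by
$q$.

\section{Cohomology of the Kummer tower}\label{sec:tower}

In this section we attach a module over a power series ring to a variety
mapping to a torus. In good cases this one module computes the compactly
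supported cohomology in all degrees.

\begin{construction}
Let $T=\Gm^n$. As $N$ runs through the powers of $\ell$, the power maps
$[N]\colon T\to T$ form a tower with geometric Galois group
$\Gamma=\Z_\ell(1)^n$. A generator of $\Z_\ell(1)$ gives a basis
$\tau_1,\dots,\tau_n$ of $\Gamma$, and we put $\tau^v=\prod\tau_i^{v_i}$ for
$v\in\Z^n$. Let
\[
\Lambda=\Z_\ell[\![\Gamma]\!]=\Z_\ell[\![\tau_1-1,\dots,\tau_n-1]\!],
\]
with augmentation ideal $\fa$ and maximal ideal $\fm=(\ell,\fa)$. Define
\[
\LL=\varinjlim_N\,[N]_*(\Q_\ell/\Z_\ell).
\]
Over $\bar k$ this is a torsion sheaf of $\Lambda$-modules whose stalks are
isomorphic to $\Lambda^\vee$. Since $\Lambda$ is a domain, every nonzero
element of $\Lambda$ acts surjectively on $\LL$.

For $s\ge1$ let $\LL_s\subset\LL$ be the subsheaf killed by $\ell$ and by all
$(\tau_i-1)^s$. It is lisse of rank $s^n$ and defined over $k$. It is the
external product of $n$ copies of a sheaf $\mathcal J_s$ on $\Gm$, whose
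stalk is dual to $\F_\ell[\tau]/(\tau-1)^s$. We have $\LL_1=\F_\ell$ and
$\bigcup_s\LL_s=\LL[\ell]$. Since $\fa/\fa^2=\Z_\ell(1)^n$, the quotient
$\LL_s/\LL_1$ is a successive extension of sheaves $\F_\ell(-j)$ with
$1\le j\le ns$.

Given a morphism $X\to T$, we use the same symbols for the inverse images of
these sheaves, and put
\[
M_i(X)=\HH^i_c(X,\LL)^\vee .
\]
The ring $\Lambda$ acts on this compact group by transposition, and $G$ acts
semilinearly.
\end{construction}

A \emph{slice} of $X$ is a fibre, over a $\bar k$-point, of the map
$X\to\Gm^i$ given by the last $i$ coordinates, where $0\le i\le n$. Thus $X$
is one of its own slices. Let $b_\ell(X)$ be the maximum of
$\dim\HH^\bullet_c(Y,\F_\ell)$ over all slices $Y$. It is finite by
constructibility.

\begin{lemma}\label{lem:vanishing}
Given $n$ and $b$, there is a function $\beta$ on the positive integers, with
$\beta(s)\ge s$ and independent of $\ell$, having the following property. If
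$X\to T$ is quasi-finite, $\dim X\le m$ and $b_\ell(X)\le b$, then the map
\[
\HH^i_c(X,\LL_s)\to\HH^i_c(X,\LL_{\beta(s)})
\]
is zero for all $i>m$ and all $s$.
\end{lemma}

\begin{proof}
We work over $\bar k$ and use induction on $n$, the case $n=0$ being clear.
Let $\beta'$ be the function attached to $n-1$ and $b$. Let $g\colon X\to\Gm$
be the last coordinate, and let $\LL'_s$ be the sheaf formed with the other
coordinates. Put $\mathcal G^c_s=R^cg_!\LL'_s$. The Leray spectral sequence
\[
E_2^{a,c}(s)=\HH^a_c(\Gm,\mathcal G^c_s\otimes\mathcal J_s)
\Longrightarrow\HH^{a+c}_c(X,\LL_s)
\]
has three columns, $a=0,1,2$. Put
$\beta_1(s)=\max\{\beta'(s),\,s+bs^{n-1}\}$. We claim that
$E_2^{a,c}(s)\to E_2^{a,c}(\beta_1(s))$ is zero when $a+c>m$. The threefold
iterate of $\beta_1$ will then serve as $\beta$.

If $c>m$, the inductive hypothesis for the fibres of $g$ shows that
$\mathcal G^c_s\to\mathcal G^c_{\beta'(s)}$ is zero. If $c=m$, this map has
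punctual image, since all but finitely many fibres have dimension less than
$m$. In that case $a\ge1$, so the induced map on $E_2^{a,c}$ is again zero.

There remains $(a,c)=(2,m-1)$. Let $V$ be the generic stalk of
$\mathcal G^c_s$. It is a representation, of dimension $e\le bs^{n-1}$, of
the fundamental group $\Pi$ of a dense open subset of $\Gm$. The map on
$\HH^2_c$ induced by $\mathcal J_s\subset\mathcal J_{s+e}$ is dual to
\[
\operatorname{Hom}_\Pi\bigl(V,\F_\ell[\tau]/(\tau-1)^{s+e}\bigr)\to
\operatorname{Hom}_\Pi\bigl(V,\F_\ell[\tau]/(\tau-1)^{s}\bigr).
\]
As $\Pi$ surjects onto $\Z_\ell(1)$, the image of a homomorphism on the left
is an ideal. Its dimension is at most $e$, so it is contained in the ideal
generated by $(\tau-1)^s$. Hence the displayed map is zero.
\end{proof}

\begin{corollary}\label{cor:vanishing}
Let $X\to T$ be as in Lemma~\ref{lem:vanishing}, and let $i>m$.
\begin{enumerate}
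\item $\HH^i_c(X,\LL)=0$.
\item Each constituent of $\HH^i_c(X,\F_\ell)$ has the form $\rho(-j)$, where
$\rho$ is a constituent of $\HH^{i-1}_c(X,\F_\ell)$ and $1\le j\le n\beta(1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Passing to the limit in $s$ gives $\HH^i_c(X,\LL[\ell])=0$. The sheaf $\LL$
is a union of successive extensions of $\LL[\ell]$, whence (1). By the lemma,
the connecting map
$\HH^{i-1}_c(X,\LL_{\beta(1)}/\LL_1)\to\HH^i_c(X,\F_\ell)$ is surjective,
whence (2).
\end{proof}

\begin{situation}\label{sit}
Let $X$ be an affine local complete intersection of pure dimension $m$, and
let $X\to T$ be quasi-finite. Let $R$ be the completion of the local ring
$\Lambda_\fa$, and $\fn$ its maximal ideal. Then $R$ is flat over $\Lambda$,
and $R=\Q_\ell[\![y_1,\dots,y_n]\!]$ with $y_i=\log\tau_i$. The group $G$
acts on each $y_i$ by the cyclotomic character. Put
\[
M=M_m(X),\qquad P=P(X)=M\otimes_\Lambda R.
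\]
\end{situation}

\begin{lemma}\label{lem:control}
In Situation~\ref{sit}, the $\Lambda$-module $M$ is finitely generated, and
there are $G$-equivariant isomorphisms
\[
M/\fm M\simeq\HH^m_c(X,\F_\ell)^*,\qquad
\Tor_j^R(P,\Q_\ell)\simeq\HH^{m+j}_c(X,\Q_\ell)^*.
\]
\end{lemma}

\begin{proof}
Over $\bar k$, the sheaves $\LL$ and $\Q_\ell/\Z_\ell$ are unions of
successive extensions of $\F_\ell$. By \eqref{eq:artin} they have no
compactly supported cohomology in degrees below $m$. By
Corollary~\ref{cor:vanishing}(1), $\HH^i_c(X,\LL)$ therefore vanishes for all
$i\neq m$. The Hochschild--Serre spectral sequence of the tower, which is
$G$-equivariant, reduces to
\[
\HH^{m+j}_c(X,\Q_\ell/\Z_\ell)\simeq\HH^j\bigl(\Gamma,\HH^m_c(X,\LL)\bigr).
\]
Dually,
$\HH^{m+j}_c(X,\Q_\ell/\Z_\ell)^\vee\simeq\Tor_j^\Lambda(M,\Z_\ell)$.
Inverting $\ell$ and using the flatness of $R$ gives the second isomorphism.
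Taking $j=0$ and reducing modulo $\ell$ gives the first, because
$\HH^m_c(X,\Q_\ell/\Z_\ell)[\ell]=\HH^m_c(X,\F_\ell)$. In particular
$M/\fm M$ is finite, and Nakayama's lemma for compact modules shows that $M$
is finitely generated.
\end{proof}

\begin{lemma}\label{lem:twists}
In Situation~\ref{sit}, let $\mathcal S(X)$ be the set of constituents of
$\HH^m_c(X,\Q_\ell)$.
\begin{enumerate}
\item For every $s$, each constituent of $(P/\fn^sP)^*$ is $\rho(-i)$ with
$\rho\in\mathcal S(X)$ and $i\ge0$.
\item Each constituent of $\HH^{m+j}_c(X,\Q_\ell)$ is $\rho(-i)$ with
$\rho\in\mathcal S(X)$ and $i\ge j$.
\item If $X^\circ\subset X$ is a dense affine open subset, then each element
of $\mathcal S(X)$ is $\rho(-i)$ with $\rho\in\mathcal S(X^\circ)$ and
$i\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $\fn^iP/\fn^{i+1}P$ is a quotient of a sum of copies of
$(P/\fn P)(i)$, and $P/\fn P=\HH^m_c(X,\Q_\ell)^*$. This proves (1).

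By the Artin--Rees lemma, a submodule $Q\subset P^{\oplus e}$ satisfies
$Q\cap\fn^sP^{\oplus e}\subset\fn Q$ for large $s$. Hence any $G$-stable
subquotient of $P^{\oplus e}$ killed by $\fn$ is a subquotient of
$(P/\fn^sP)^{\oplus e}$, and (1) applies to its dual. The Koszul complex on
$y_1,\dots,y_n$ exhibits $\Tor_j^R(P,\Q_\ell)(-j)$ as such a subquotient,
with $e=\binom nj$. This proves (2).

In (3), the complement of $X^\circ$ has dimension less than $m$. So
$\HH^m_c(X^\circ,\LL)\to\HH^m_c(X,\LL)$ is surjective by
Corollary~\ref{cor:vanishing}(1), and $P(X)$ is a submodule of $P(X^\circ)$.
Now apply the preceding paragraph to the subquotient $P(X)/\fn P(X)$ of
$P(X^\circ)$.
\end{proof}

\section{Associated primes}\label{sec:ass}

By Lemma~\ref{lem:control}, the mod~$\ell$ cohomology is governed by $M$ near
$\fm$, and the rational cohomology by $M$ near $\fa$. To pass from one to the
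other we must show that no element of $M$ is lost on localizing at $\fa$.
That is the aim of this section, in which $k=\bar k$.

For a subtorus $S\subset T$, let $\fp_S$ be the kernel of the surjection from
$\Lambda$ to the corresponding ring for $T/S$. It is a prime ideal contained
in $\fa$, and it is zero when $S$ is trivial.

\begin{theorem}\label{thm:ass}
Let $X\subset T$ be a closed subvariety of dimension at most $m$. Every
associated prime of $M_m(X)$ equals $\fp_S$ for some subtorus $S$ that
stabilizes an $m$-dimensional irreducible component of $X$.
\end{theorem}

No condition is imposed on the singularities of $X$, and the induction needs
this generality. The proof rests on two lemmas. The first confines the
$\Lambda$-torsion to finitely many divisors $\tau^v=1$. Such a divisor may
have components that miss the trivial character, and the second lemma rules
these out.

Let $\Sigma\subset\Lambda$ be the multiplicative set generated by the
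elements $\tau^v-1$ with $v\in\Z^n$, $v\neq0$.

\begin{lemma}\label{lem:sigma}
For $X$ as in Theorem~\ref{thm:ass}, the $\Lambda$-torsion submodule of
$M_m(X)$ is killed by an element of $\Sigma$.
\end{lemma}

\begin{proof}
Call a $\Lambda$-module \emph{small} if a single element of $\Sigma$ kills
it. Small modules are stable under subquotients, extensions and Pontryagin
duality. We first show that
\begin{equation}\label{eq:forget}
\HH^i_c(X,\LL)\to\HH^i(X,\LL)
\end{equation}
has small kernel and cokernel for every $i$.

Let $\overline X$ be a projective closure of $X$. By de Jong's theorem
\cite[Theorem~4.1]{dejong} and the construction of \cite[\S6.2]{hodge3},
there is a proper hypercovering of $\overline X$ by smooth projective
varieties such that, on each connected component, the inverse image of
$\overline X\smallsetminus X$ is either everything or a strict normal
crossings divisor. Cohomological descent gives compatible first-quadrant
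spectral sequences for the two sides of \eqref{eq:forget}. So we may replace
$X$ by a variety $Y=\overline Y\smallsetminus D$ that is proper over $T$,
where $\overline Y$ is smooth and projective and $D$ is a strict normal
crossings divisor.

For a component $D_a$ of $D$, let $v_a\in\Z^n$ be the vector of orders of
$x_1,\dots,x_n$ along $D_a$. If $v_a$ were zero, the map to $T$ would extend
over the generic point of $D_a$, contrary to the valuative criterion of
properness for $Y\to T$. Hence $\Delta=\prod_a(\tau^{v_a}-1)$ lies in
$\Sigma$.

Let $u\colon Y\to\overline Y$ be the inclusion. Let $z$ be a closed point
lying on exactly the components $D_1,\dots,D_e$, with $e\ge1$, and let $V$ be
the complement of $D$ in the strict localization at $z$. Adjoining all
$\ell$-power roots of local equations of $D_1,\dots,D_e$ gives a covering
$V_\infty\to V$ with group $\Z_\ell(1)^e$, on which $\LL$ is constant. At
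each finite level the mod~$\ell$ cohomology is the exterior algebra on the
Kummer classes of the local equations, and these classes die at the next
level. So $V_\infty$ has no higher mod~$\ell$ cohomology, and
\[
(R^cu_*\LL)_z=\HH^c\bigl(\Z_\ell(1)^e,\Lambda^\vee\bigr).
\]
The generator of the first factor acts on $\Lambda^\vee$ as $\tau^{\pm v_1}$,
and an abelian group acts trivially on its own cohomology. Thus
$\tau^{v_1}-1$ kills this stalk. It follows that $\Delta$ kills all the
sheaves $(R^cu_*\LL)|_D$, so the groups $\HH^i(D,Ru_*\LL)$ are small. They
are the cohomology groups of the cone of
$R\Gamma_c(Y,\LL)\to R\Gamma(Y,\LL)$, and the assertion about
\eqref{eq:forget} follows.

Since $X$ is affine of dimension at most $m$, the functor $\HH^m(X,-)$ is
right exact on $\ell$-primary torsion sheaves. Every nonzero element of
$\Lambda$ acts surjectively on $\LL$, hence on $\HH^m(X,\LL)$. Therefore
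$\HH^m(X,\LL)^\vee$ is torsion-free over $\Lambda$. Its map to $M_m(X)$ has
small kernel, so is injective. The torsion submodule of $M_m(X)$ then embeds
in the cokernel, which is small.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $X$ be as in Theorem~\ref{thm:ass}. Write $T=\Gm\times T'$, and let
\[
X'=\{z\in T':\Gm\times\{z\}\subset X\},
\]
a closed subset of dimension at most $m-1$. Let $N$ be a power of $\ell$, and
put $\omega=\tau_1^N-1$. Then there is an isomorphism of $\Lambda$-modules
\[
M_m(X)[\omega]\simeq M_{m-1}(X'),
\]
where the right side is formed in $T'$, and $\tau_1$ acts on it trivially.
\end{lemma}

\begin{proof}
Let $\LL'$ be the analogue of $\LL$ on $T'$, let $\pi\colon T\to T'$ be the
projection, and put $h(x_1,z)=(x_1^N,z)$. Then $\LL[\omega]=h_*\pi^*\LL'$,
and $\tau_1$ acts on this sheaf by a deck transformation of $h$. We have
$\HH^{m+1}_c(X,\LL)=0$ by Corollary~\ref{cor:vanishing}(1). So the exact
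sequence $0\to\LL[\omega]\to\LL\xrightarrow{\omega}\LL\to0$ gives
\[
\HH^m_c(X,\LL)/\omega\simeq\HH^{m+1}_c(h^{-1}X,\pi^*\LL').
\]
The complement of $\Gm\times X'$ in $h^{-1}X$ has dimension at most $m$ and
is quasi-finite over $T'$. By Corollary~\ref{cor:vanishing}(1) for $T'$, its
compactly supported cohomology with coefficients in $\pi^*\LL'$ vanishes
above degree $m$. The same corollary gives $\HH^i_c(X',\LL')=0$ for $i\ge m$.
Hence
\begin{align*}
\HH^{m+1}_c(h^{-1}X,\pi^*\LL')
&\simeq\HH^{m+1}_c(\Gm\times X',\pi^*\LL')\\
&\simeq\HH^2_c(\Gm,\Z_\ell)\otimes\HH^{m-1}_c(X',\LL').
\end{align*}
The deck transformation is a translation of $\Gm$, and acts trivially on
$\HH^2_c(\Gm,\Z_\ell)\simeq\Z_\ell$. Now take Pontryagin duals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ass}]
We use induction on $n$. Let the prime $\fp$ be the annihilator of an element
$\xi\in M_m(X)$. As $M_m(X)\neq0$, we have $\dim X=m$ by
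Corollary~\ref{cor:vanishing}(1). If $\fp=0$, take $S$ trivial.

Otherwise $\xi$ is a torsion element, so $\fp$ meets $\Sigma$ by
Lemma~\ref{lem:sigma}. Thus $\tau^v-1\in\fp$ for some $v\neq0$. After an
automorphism of $T$ we may assume $v=(a,0,\dots,0)$ with $a>0$. Let $N$ be
the largest power of $\ell$ dividing $a$. The element
$(\tau_1^a-1)/(\tau_1^N-1)$ has augmentation $a/N$, so it is a unit, and
$\tau_1^N-1$ kills $\xi$. By Lemma~\ref{lem:kernel}, $\fp$ is the inverse
image of an associated prime of $M_{m-1}(X')$. By induction the latter is
$\fp_{S'}$, where $S'\subset T'$ stabilizes an $(m-1)$-dimensional component
$X'_0$ of $X'$. Then $\fp=\fp_S$ with $S=\Gm\times S'$, and $S$ stabilizes
the component $\Gm\times X'_0$ of $X$.
\end{proof}

\section{Visibility for subvarieties of a torus}\label{sec:torus}

Throughout this section, $X\subset T$ is a closed local complete intersection
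of pure dimension $m$, and $M$ and $P$ are as in Situation~\ref{sit}. We
prove Theorem~\ref{thm:lift}(1) together with the following statement.

\begin{theorem}\label{thm:torus}
Suppose $k=\F_q$.
\begin{enumerate}
\item Each eigenvalue of $\HH^\bullet_c(X,\Q_\ell)$ equals $q^j\gamma$, where
$\gamma$ is a reciprocal zero of $L_X$ and $j\ge0$.
\item There is an integer $C_X$, independent of $\ell$, such that each
eigenvalue of $\HH^\bullet_c(X,\F_\ell)$ is the reduction of $q^j\gamma$,
where $\gamma$ is a reciprocal zero of $L_X$ and $0\le j\le C_X$.
\item Assume that no irreducible component of $X_{\bar k}$ is stable under a
nontrivial subtorus. For each eigenvalue $\lambda$ of
$\HH^\bullet_c(X,\Q_\ell)$, the function $L_X$ has strictly more reciprocal
zeros than reciprocal poles in $\lambda q^{\Z}$.
\end{enumerate}
\end{theorem}

\subsection*{Step 1: Lifting}
Here $k$ is arbitrary, and we prove Theorem~\ref{thm:lift}(1). By
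Corollary~\ref{cor:vanishing}(2) it is enough to treat the constituents of
$\HH^m_c(X,\F_\ell)=(M/\fm M)^*$.

By Theorem~\ref{thm:ass}, every zero-divisor on $M$ lies in $\fa$. So
$M\to M_\fa$ is injective, and so is $M\to P$ by Krull's intersection
theorem. The submodules $M^{(s)}=M\cap\fn^sP$ are finitely generated, hence
closed, and they decrease to zero. Since $M$ is compact and $\fm M$ is open,
\[
M^{(s)}\subset\fm M\qquad\text{for some }s.
\]
The quotient $M/M^{(s)}$ is the image of $M/\fa^sM$ in
$P/\fn^sP=(M/\fa^sM)\otimes\Q_\ell$. It is therefore a $G$-stable
$\Z_\ell$-lattice in $P/\fn^sP$, and $M/\fm M$ is a quotient of its reduction
modulo $\ell$.

The constituents of the reduction of a lattice depend only on the
semisimplification of the rational representation. By
Lemma~\ref{lem:twists}(1), each constituent of $(M/\fm M)^*$ is thus a Tate
twist of a constituent of $\HH^m_c(X,\Z_\ell)/\ell$. \qed

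\subsection*{Step 2: Rational eigenvalues}
From now on $k=\F_q$. By \eqref{eq:trace},
\begin{equation}\label{eq:L}
L_X(t)=\prod_{j\ge0}\det\bigl(1-tF\mid\HH^{m+j}_c(X,\Q_\ell)\bigr)^{(-1)^j}.
\end{equation}
Given an eigenvalue $\lambda$, let $j\ge0$ be the largest integer such that
$\gamma=q^{-j}\lambda$ is an eigenvalue of $\HH^\bullet_c(X,\Q_\ell)$. By
Lemma~\ref{lem:twists}(2), $\gamma$ occurs only in degree $m$. So it is not
cancelled in \eqref{eq:L}, and Theorem~\ref{thm:torus}(1) follows. \qed

\subsection*{Step 3: Bounding the twist}
Let $\lambda$ be an eigenvalue of $\HH^\bullet_c(X,\F_\ell)$. By Steps 1
and~2, it is the reduction of $q^j\gamma$ for some $j\in\Z$ and some
reciprocal zero $\gamma$ of $L_X$. It remains to bound $j$.

Orgogozo \cite{orgogozo} proved that, for a proper morphism $g$ of varieties,
the stalks of $R^ig_*\F_\ell$ have dimension bounded independently of
$\ell\neq p$. Apply this to compactifications of the maps $X\to\Gm^i$ and to
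their boundaries. We obtain $b$ with $b_\ell(X)\le b$ for all $\ell\neq p$.
Let $\beta$ be as in Lemma~\ref{lem:vanishing}, and put $B=n\beta(1)$ and
$C_X=bB$.

Set $\lambda_0=\lambda$. As long as $\lambda_s$ occurs in some degree greater
than $m$, Corollary~\ref{cor:vanishing}(2) provides an eigenvalue
$\lambda_{s+1}$ of $\HH^\bullet_c(X,\F_\ell)$ such that
$\lambda_s=q^{i}\lambda_{s+1}$ with $1\le i\le B$. There are two cases.

Suppose the process stops at some $s<b$. Then $\lambda_s$ occurs only in
degree $m$. By the mod~$\ell$ form of \eqref{eq:L}, it is a reciprocal zero
of the reduction of $L_X$, hence the reduction of a reciprocal zero of $L_X$.
We have $\lambda=q^j\lambda_s$ with $0\le j\le bB$, as required.

Otherwise two of $\lambda_0,\dots,\lambda_b$ coincide, since there are at
most $b$ eigenvalues. Then $q$ has order at most $bB$ in $\F_\ell^\times$.
The exponent $j$ supplied by Steps 1 and~2 can be reduced modulo this order.
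This proves Theorem~\ref{thm:torus}(2). \qed

\subsection*{Step 4: Counting zeros and poles}
Under the hypothesis of Theorem~\ref{thm:torus}(3), the module $M$ is
torsion-free by Theorem~\ref{thm:ass}. Being finitely generated, it embeds in
a free $\Lambda$-module. Let $K$ be a finite extension of $\Q_\ell$
containing the eigenvalues of $\HH^\bullet_c(X,\Q_\ell)$. By flatness,
$P_K=P\otimes_{\Q_\ell}K$ is torsion-free over
$R_K=K[\![y_1,\dots,y_n]\!]$.

For a coset $c\in K^\times/q^{\Z}$, take the sum of the generalized
eigenspaces of $F^{-1}$ on $P_K/\fn^sP_K$ with eigenvalues in $c$, and let
$P_c$ be the inverse limit over $s$. Since $F^{-1}y_i=qy_i$, this is an
$R_K$-submodule. By Lemma~\ref{lem:twists}(1), $P_K$ is the direct sum of
finitely many $P_c$. The proof of Lemma~\ref{lem:twists}(2), applied to
$P_c$, shows that the eigenvalues of $F^{-1}$ on $\Tor_j^{R_K}(P_c,K)$ lie in
$c$. By Lemma~\ref{lem:control}, this space is therefore dual to the part of
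$\HH^{m+j}_c(X,K)$ on which the eigenvalues of $F$ lie in $c$.

By \eqref{eq:L}, the number of reciprocal zeros of $L_X$ in $c$ minus the
number of reciprocal poles in $c$ is
\[
\sum_j(-1)^j\dim_K\Tor_j^{R_K}(P_c,K)=\operatorname{rank}_{R_K}P_c.
\]
If $c$ contains an eigenvalue, then $P_c$ is nonzero and torsion-free, so its
rank is positive. This completes the proof of Theorem~\ref{thm:torus}. \qed

\section{Visibility for affine varieties}\label{sec:affine}

We return to Definition~\ref{def:adapted}, at first over any field in which
$\ell$ is invertible. For $I\subset\{1,\dots,r\}$ and
$J\subset\{1,\dots,n\}$, put $f_I=\prod_{i\in I}f_i$ and
\[
U_{I,J}=\{x\in\A^n: f_I(x)\neq0,\ x_j=0\text{ for }j\in J,\
x_j\neq0\text{ for }j\notin J\}.
\]
This variety is adapted. It is empty or smooth of dimension $n-|J|$, and the
functions $x_j$ ($j\notin J$) and $f_I$ embed it as a closed subvariety of a
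torus. The results of Section~\ref{sec:torus} thus apply to it.

\begin{lemma}\label{lem:devissage}
Let $W$ be adapted.
\begin{enumerate}
\item For $A=\F_\ell$ or $\Q_\ell$, each constituent of $\HH^\bullet_c(W,A)$
is a constituent of some $\HH^\bullet_c(U_{I,J},A)$.
\item Each constituent of $\HH^\bullet_c(W,\Q_\ell)$ is $\rho(-i)$, where
$\rho$ is a constituent of $\HH^n_c(U,\Q_\ell)$ and $i\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the property in (1) holds for two among a variety, a closed subvariety and
its complement, then it holds for the third. Filtering $W$ by the number of
vanishing functions among the $x_j$ and $f_i$, we reduce to a stratum. Each
stratum has the form
\[
W(I,I')=U_{I,J}\cap\{f_i=0:i\in I'\}
\]
with $I$ and $I'$ disjoint. For $i\notin I\cup I'$, the set
$W(I,I'\cup\{i\})$ is closed in $W(I,I')$, with complement
$W(I\cup\{i\},I')$. Induction on $|I'|$ proves (1).

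For (2), by (1) and Lemma~\ref{lem:twists}(2) it is enough to treat
$\HH^m_c(U_{I,J},\Q_\ell)$ with $m=n-|J|$. If $j\in J$ and
$J'=J\smallsetminus\{j\}$, then $V=U_{I,J}\cup U_{I,J'}$ is smooth and affine
of pure dimension $m+1$, and $U_{I,J}$ is closed in it. Since
$\HH^m_c(V,\Q_\ell)=0$, the connecting map
\[
\HH^m_c(U_{I,J},\Q_\ell)\to\HH^{m+1}_c(U_{I,J'},\Q_\ell)
\]
is injective. We may therefore assume $J=\emptyset$. Then $U$ is a dense
affine open subset of $U_{I,\emptyset}$, and Lemma~\ref{lem:twists}(3)
applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}\textup{(2)}]
By Lemma~\ref{lem:devissage}(1) and Theorem~\ref{thm:lift}(1), a constituent
of $\HH^\bullet_c(W,\F_\ell)$ occurs, up to twist, in the reduction of a
lattice in some $\HH^{n-|J|}_c(U_{I,J},\Q_\ell)$. Now apply
Lemma~\ref{lem:devissage}(2) to $U_{I,J}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
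Let $\lambda$ be an eigenvalue of $\HH^\bullet_c(W,\Q_\ell)$.
Lemma~\ref{lem:devissage}(2) and Theorem~\ref{thm:torus}(1) for $U$ give
$\lambda=q^j\gamma$, with $j\ge0$ and $\gamma$ a reciprocal zero of $L_U$.
Both $\lambda$ and $\gamma$ have weights between $0$ and $2n$
\cite[\S3.3]{weil2}, so $j\le n$. This proves (2).

Now let $\lambda$ be an eigenvalue of $\HH^\bullet_c(W,\F_\ell)$. By
Lemma~\ref{lem:devissage}(1) it occurs for some $X=U_{I,J}$. By
Theorem~\ref{thm:torus}(2) it is the reduction of $q^j\gamma'$, where
$0\le j\le C_X$ and $\gamma'$ is an eigenvalue of
$\HH^\bullet_c(X,\Q_\ell)$. Applying (2) to $\gamma'$ proves (1), with
$C=n+\max_{I,J}C_{U_{I,J}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:net}]
Embed $U$ in $\Gm^{n+1}$ as the graph of $f=f_1\cdots f_r$. If the graph were
stable under a nontrivial one-parameter subgroup with weights
$(w_1,\dots,w_n,w_0)$, we would have
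$f(z^{w_1}x_1,\dots,z^{w_n}x_n)=z^{w_0}f(x)$. Then $(w_1,\dots,w_n)\neq0$ and
the exponents of $f$ would lie in a hyperplane, contrary to assumption. So
Theorem~\ref{thm:torus}(3) applies to $U$.

By Theorem~\ref{thm:main}(2), for each eigenvalue $\lambda$ of
$\HH^\bullet_c(W,\Q_\ell)$ the coset $\lambda q^{\Z}$ contains an eigenvalue
of $\HH^\bullet_c(U,\Q_\ell)$. This gives (1) in the $\ell$-adic case. By
\cite{wz1}, an eigenvalue of $\HH^\bullet_{\mathrm{rig},c}(Z)$ is a Tate
twist of a reciprocal zero or pole of some $\zeta_{Z_I^*}$. So the rigid case
follows from the $\ell$-adic case for $W=Z_I^*$.

If $\ell\mid q-1$, all members of a coset $c=\gamma q^{\Z}$ have the same
reduction $\bar c$. By (1),
\[
L_U(t)\equiv\prod_c(1-\bar c\,t)^{e_c}\pmod\ell
\]
with every $e_c>0$, where $c$ runs through the cosets of the reciprocal zeros
of $L_U$. By Theorem~\ref{thm:main}(1), each eigenvalue of
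$\HH^\bullet_c(W,\F_\ell)$ is one of the $\bar c$. Conversely, each $\bar c$
is an eigenvalue of $\HH^\bullet_c(U,\F_\ell)$ by the trace formula modulo
$\ell$.
\end{proof}

\begin{remark}\label{rem:projective}
Suppose the $f_i$ are homogeneous and define $Y\subset\mathbf P^{n-1}$. Let
$Y_J$ be the intersection of $Y$ with a torus orbit. The punctured cone over
$Y_J$ is adapted, and it is isomorphic to $\Gm\times Y_J$. By the K\"unneth
formula its compactly supported cohomology contains that of $Y_J$. Hence
Theorems~\ref{thm:main} and~\ref{thm:lift}(2) also hold with $Y$ in place of
$W$.
\end{remark}

\section{Two examples}\label{sec:examples}

In this section $\ell$ divides $q-1$. Both examples use a standard fact from
Smith theory. If $\mu_\ell$ acts on an affine variety $Y$ over $\F_q$ with
fixed locus $Y_0$, then each eigenvalue of $\HH^\bullet_c(Y_0,\F_\ell)$ is an
eigenvalue of $\HH^\bullet_c(Y,\F_\ell)$. Indeed, the action on
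$Y\smallsetminus Y_0$ is free, so for large $i$ there are
Frobenius-equivariant isomorphisms
\[
\HH^i\bigl(\mu_\ell,R\Gamma_c(Y,\F_\ell)\bigr)\simeq
\HH^i\bigl(\mu_\ell,R\Gamma_c(Y_0,\F_\ell)\bigr)\simeq
\HH^\bullet_c(Y_0,\F_\ell).
\]

\begin{example}[Torsion carries new eigenvalues]\label{ex:cone}
Let $\ell\neq3$, let the cubic form $g$ define an elliptic curve
$E\subset\mathbf P^2$, and let $Z=\{y^\ell=g(x_1,x_2,x_3)\}\subset\A^4$. For
a nontrivial character $\chi$ of $\mu_\ell$, the $\chi$-part of the rational
cohomology of $Z$ is the compactly supported cohomology of a Kummer sheaf on
$\{g\neq0\}\subset\A^3$. On each fibre of the projection to
$\mathbf P^2\smallsetminus E$ this sheaf has monodromy $\chi^3\neq1$, so its
cohomology vanishes. Thus
$\HH^\bullet_c(Z,\Q_\ell)=\HH^\bullet_c(\A^3,\Q_\ell)$.

The fixed locus of $\mu_\ell$ is the cone over $E$, which has
$1+(q^s-1)|E(\F_{q^s})|$ points over $\F_{q^s}$. The eigenvalues of
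$\HH^1(E,\Q_\ell)$ therefore occur in its cohomology, and their reductions
occur in $\HH^\bullet_c(Z,\F_\ell)$.
\end{example}

\begin{example}[Finite covers of a torus]\label{ex:finite}
Let $h\in\F_q[x]$ be irreducible of degree $e>1$ prime to $\ell$, and let
\[
X=\{(x_1,x_2,y)\in\Gm^2\times\A^1: y^\ell=x_1h(x_2)\}.
\]
This is a smooth affine surface, finite over $\Gm^2$. Step~2 of
Section~\ref{sec:torus} uses only Situation~\ref{sit}, so it applies to $X$.
Projecting to the $x_2$-line and arguing as in Example~\ref{ex:cone}, we find
$\HH^\bullet_c(X,\Q_\ell)=\HH^\bullet_c(\Gm^2,\Q_\ell)$. All the rational
eigenvalues and their Tate twists reduce to $1$.

The fixed locus of $\mu_\ell$ is $\Gm\times\{h=0\}$, so every $e$th root of
unity is an eigenvalue of $\HH^\bullet_c(X,\F_\ell)$. Hence
Theorems~\ref{thm:lift}(1) and~\ref{thm:torus}(2) fail if the closed
immersion $X\subset T$ is replaced by a finite morphism.
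\end{example}

\end{document}
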